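\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bounds for the Number of Switching Points\\ in Discounted Markov Decision Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It has been known since the 1960s that the discount factors of a finite Markov
decision process fall into finitely many intervals, each with a single optimal
policy. Classical algorithms compute these intervals one after another. To our
knowledge, it has remained open whether their number is polynomial in the size of
the process.

We show that it is not, and we determine how it grows. For $n$ states with two
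actions each, the maximum is $2^n$ up to a polynomial factor. For deterministic
processes it is $n^{\Theta(\log n)}$, even if all rewards are $0$ or $1$. Now let the
rewards be random with densities at most~$\phi$, and let the discount factor be at
most $1-1/H$. For two actions, the largest expected number of intervals is then
$\Theta(n\sqrt{\phi H})$, provided that $\log(\phi H)$ is at most a small multiple of
$\min\{n,H\}$. For deterministic processes the expectation is polynomial without any
restriction on the discount factor.
\end{abstract}

\section{Introduction}

In sequential decision problems, present rewards have to be weighed against future
ones. The usual way to do this is to fix a discount factor. Its value is seldom known
exactly, so one would like to solve the problem for all discount factors at once. The
answer is a list of intervals with an optimal policy for each. This paper is about
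the length of that list.

\paragraph{Markov Decision Processes and Switching Points}

A \emph{Markov decision process} (MDP) has $n$ states, each with at least one and at
most $k$ actions. Action $a$ at state $s$ earns a reward $r(s,a)$ and leads to state
$s'$ with probability $p(s'\mid s,a)$. The MDP is \emph{deterministic} if all these
probabilities are $0$ or $1$. In that case we view it as a directed graph whose edges
are the actions.

A \emph{policy} $\pi$ selects one action at every state. For a discount factor
$\gamma\in(0,1)$, its \emph{value} at $s$ is
$V^\pi_s(\gamma)=\sum_{t\ge0}\gamma^t\rho_t$, where $\rho_t$ is the expected reward in
step $t$ when $\pi$ is followed from $s$. We write $V_s=\max_\pi V^\pi_s$ and call
$\pi$ \emph{optimal} at $\gamma$ if $V^\pi_s(\gamma)=V_s(\gamma)$ for all $s$. The
\emph{advantage} of an action is
\[
  A^\pi_{s,a}(\gamma)=r(s,a)+\gamma\sum_{s'}p(s'\mid s,a)V^\pi_{s'}(\gamma)-V^\pi_s(\gamma).
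\]
The following facts are standard~\cite{Put94}. An optimal policy exists, and no
history-dependent strategy does better. The optimal values satisfy
$V_s=\max_a\bigl(r(s,a)+\gamma\sum_{s'}p(s'\mid s,a)V_{s'}\bigr)$, and the optimal
policies are those that attain all these maxima. A policy is optimal if and only if
none of its advantages is positive.

We call $\gamma\in(0,1)$ a \emph{switching point} if no policy is optimal on a whole
neighborhood of $\gamma$. The finitely many functions $V^\pi_s$ are rational. Hence the
number $N$ of switching points is finite, and on each of the $N+1$ intervals between
them, including its endpoints in $(0,1)$, a single policy is optimal. In particular,
$M$ discount factors with pairwise disjoint sets of optimal policies show that
$N\ge M-1$.

\paragraph{Smoothed Analysis}

An instance with many switching points might depend on finely tuned rewards. To
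measure this, we use the model of Beier and V\"ocking~\cite{BV04}. An adversary fixes
the states, actions and transition probabilities. For each reward, the adversary
chooses a density on $[0,1]$ that is bounded by a parameter $\phi\ge1$, and the rewards
are drawn independently. For $\phi=1$ they are uniform on $[0,1]$. We call
$h=1/(1-\gamma)$ the \emph{horizon} of $\gamma$, and we write $N_H$ for the number of
switching points with horizon at most $H$. All logarithms are binary.

\paragraph{Previous Work}

Blackwell~\cite{Bla62} used the rationality of the values to show that one policy is
optimal for all $\gamma$ close to $1$. Smallwood~\cite{Sma66} and Hordijk, Dekker and
Kallenberg~\cite{HDK85} gave procedures that find optimal policies for the whole range
of discount factors. Any procedure that lists the intervals needs at least $N$ steps.
Grand-Cl\'ement and Petrik~\cite{GP23} showed that an MDP with only two policies can
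alternate between them arbitrarily often. With two policies, however, $N=O(n)$, because
the advantages have degree at most $n$. We know of no earlier superpolynomial lower
bound for $N$, and of no subexponential upper bound for deterministic MDPs.

More is known if a parameter enters the data linearly. Parametric linear programs can
have exponentially many breakpoints~\cite{Mur80}. For parametric shortest paths,
Gusfield~\cite{Gus80} proved an upper bound of $n^{O(\log n)}$ and
Carstensen~\cite{Car83} a lower bound of $n^{\Omega(\log n)}$. The latter also holds with
short coefficients~\cite{MS01,GR19}. The discount factor is a more rigid parameter,
since it multiplies every reward earned in step $t$ by the same number $\gamma^t$.
Smoothed analyses of algorithms for deterministic discounted games were given recently
in~\cite{ACL26,LS26}. They concern the time needed to solve a game. We credit the
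techniques that we borrow at the places where they are used.

\paragraph{Our Contribution}

For deterministic MDPs the largest possible $N$ is $n^{\Theta(\log n)}$, and two actions
and rewards in $\{0,1\}$ suffice for the lower bound (Theorem~\ref{thm:det}). For
general MDPs with two actions it lies between $2^{n-2}-1$ and $n^22^n$, and with $k$
actions it is $k^{\Theta(n)}$ (Theorem~\ref{thm:stoch}). These lower bounds for general
MDPs hold inside any prescribed interval of discount factors. Listing the intervals
therefore takes exponential time in the worst case.

In the smoothed model we prove $\E N_H=O(n\sqrt{k\phi H})$, with a matching lower bound
for two actions. Thus uniformly random rewards still allow an exponential expectation
for $N$, but only through exponentially long horizons. For deterministic MDPs we get
$\E N=O(kn^3\phi)$ (Theorem~\ref{thm:smooth}). We do not determine the constants in the
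exponents of $n^{\Theta(\log n)}$ and, for $k>2$, of $k^{\Theta(n)}$. Nor do we claim that
the bound $O(kn^3\phi)$ is tight.

\section{The Deterministic Case}

We begin with deterministic MDPs, where the number of switching points is
superpolynomial but far smaller than the number of policies.

\begin{theorem}\label{thm:det}
Every deterministic MDP with $n\ge2$ states has at most $2n^{6\lceil\log n\rceil+8}$
switching points. There are deterministic MDPs with $n$ states, at most two actions per
state and rewards in $\{0,1\}$ that have $n^{\Omega(\log n)}$ switching points.
\end{theorem}

For the upper bound we use Gusfield's device of doubling the length of a
walk~\cite{Gus80}. For $0\le i\le n$, let $F_i(u,v)$ be the largest discounted reward of
a walk from $u$ to $v$ with exactly $i$ edges, as a function of $\gamma$. It is $-\infty$
if there is no such walk. An open interval is \emph{$\ell$-simple} if every finite
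$F_i(u,v)$ with $i\le\min\{\ell,n\}$ is attained by a single walk throughout the interval.

\begin{lemma}\label{lem:double}
Up to finitely many points, every $\ell$-simple interval is a union of at most $n^6$
intervals that are $2\ell$-simple.
\end{lemma}

\begin{proof}
For $\ell<i\le\min\{2\ell,n\}$ we have
\[
  F_i(u,v)=\max_w\bigl(F_\ell(u,w)+\gamma^\ell F_{i-\ell}(w,v)\bigr).
\]
On an $\ell$-simple interval this is a maximum of at most $n$ polynomials of degree less
than $n$. Cut the interval wherever two distinct polynomials in one of these maxima
agree. There are at most $n^3$ maxima, so there are at most $n^3\cdot(n^2/2)\cdot n$ cuts.
\end{proof}

For the lower bound we need the following result on parametric paths. We state it for
longest paths, which amounts to negating the weights. The cited constructions have
coefficients with $O(\log^3q)$ bits.

\begin{theorem}[\cite{MS01}, see also \cite{Car83,GR19}]\label{thm:paths}
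There are acyclic directed graphs with $q$ vertices, two vertices $s$ and $t$, and edge
weights $\alpha_e+\lambda\beta_e$ with the following properties. All $\alpha_e$ and
$\beta_e$ are integers with $q^{O(1)}$ bits. As a function of $\lambda\in\R$, the maximum
weight of an $s$-$t$ path has $q^{\Omega(\log q)}$ linear pieces.
\end{theorem}

We first normalize this graph. Delete all vertices that lie on no $s$-$t$ path. Reduce
the out-degrees to at most two by inserting binary trees with edges of weight zero.
Number the vertices in topological order, and subdivide each edge from number $i$ to
number $i'$ into $i'-i$ edges, one of which keeps the weight. The graph still has size
$q^{O(1)}$, and all $s$-$t$ paths now have the same number of edges. Translate $\lambda$ so
that all breakpoints are positive. Finally, add a common constant to all coefficients
and scale them so that $\alpha_e,\beta_e\in[0,1]$. None of these steps changes the number
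of pieces.

Let $\lambda_1,\ldots,\lambda_M$ be the midpoints of the bounded pieces, so that
$M=q^{\Omega(\log q)}$. A path that is optimal at $\lambda_i$ has the linear function of the
$i$th piece as its weight. Hence no path is optimal at two of these points. All numbers
involved are rationals with $q^{O(1)}$ bits. So there is an integer $B$ with
$q\le B\le q^{O(1)}$ such that $0<\lambda_i\le2^B$ and every path that is not optimal at
$\lambda_i$ misses the optimum by at least $2^{-B}$.

The idea is to replace each edge by a path whose rewards simulate the weight
$\alpha_e+\lambda\beta_e$, with $\lambda$ proportional to $1-\gamma$. This requires
exponential precision from polynomially many zeros and ones. We obtain it from a
polynomial with a zero of high order $D$ at $1$. Stretching time by a factor $j$ multiplies
its leading term by $j^D$, and these multipliers can serve as digits. The polynomial
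comes from a pigeonhole argument that goes back to Bloch and P\'olya~\cite{BP32}.

\begin{lemma}\label{lem:poly}
Let $D_0\ge10$ be an integer and $g=D_0^3$. There are integers $c\ge1$ and
$D\in[D_0,g)$ and a polynomial $P$ of degree less than $g$ with coefficients in
$\{-1,0,1\}$ such that
\[
  \left|\frac{P(1-z)}{cz^D}-1\right|\le2g^{D+2}z\qquad\text{for }0<z\le\frac1{2g}.
\]
\end{lemma}

\begin{proof}
For any polynomial $P$ with such degree and coefficients, write $P(1-z)=\sum_ic_iz^i$.
The $c_i$ are integers with $|c_i|\le\sum_{t<g}\binom ti\le g^{i+1}$. If the coefficients
of $P$ lie in $\{0,1\}$, then also $(-1)^ic_i\ge0$. For these $2^g$ polynomials, the vector
$(c_0,\ldots,c_{D_0-1})$ therefore takes at most $(g+1)^{D_0^2}<2^g$ values. Let $P$ be the
difference of two distinct ones with the same vector. Let $c=c_D$ be its first nonzero
coefficient in this expansion. After a change of sign we have $c\ge1$. The claim follows
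from $\sum_{i>D}g^{i+1}z^i\le2g^{D+2}z^{D+1}$.
\end{proof}

We apply Lemma~\ref{lem:poly} with $D_0=4B$ and put
\[
  J=\{2D,2D+1,\ldots,2Dg^4\},\qquad U=(2Dg^4)^D,\qquad\eta=g^{-2D}.
\]

\begin{lemma}\label{lem:digits}
For every $x\in[0,U]$ there is a set $S\subseteq J$ with
$0\le x-\sum_{j\in S}j^D\le\eta^2U$.
\end{lemma}

\begin{proof}
For $j\ge2D$ we have $(j+1)^D\le2j^D$. Go through $J$ in decreasing order and take $j$
whenever $j^D$ does not exceed the remainder. By induction, the remainder after
considering $j$ is less than $j^D$. At the end it is less than $(2D)^D=\eta^2U$.
\end{proof}

For an edge $e$, let $S_e$ and $S'_e$ be the sets that Lemma~\ref{lem:digits} gives for
$\eta U\alpha_e$ and $U\beta_e$. Consider the polynomials $P(x^j)$ and $(1-x)P(x^j)$ for
$j\in J$. We say that $e$ \emph{selects} the first if $j\in S_e$ and the second if
$j\in S'_e$. Each of these polynomials $Z$ has degree less than $2Dg^5$ and coefficients in
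$\{-1,0,1\}$. So $Z=Z^+-Z^-$, where $Z^+$ and $Z^-$ have coefficients in $\{0,1\}$.

We replace $e$ by a path with one block of $2Dg^5$ edges for each $Z$, in an order that
is the same for all $e$. The rewards in the block are the coefficients of $Z^+$, starting
with the constant term, if $e$ selects $Z$. Otherwise they are those of $Z^-$. At $t$ we
add a loop with reward $0$. This is a deterministic MDP with $q^{O(1)}$ states and at
most two actions per state.

\begin{lemma}\label{lem:simulate}
Let $q$ be large, $0<\lambda\le2^B$ and $\gamma=1-\eta\lambda$. There are numbers $C$ and
$K>0$ such that the discounted reward obtained by following any $s$-$t$ path $W$ is
\[
  C+K\Bigl(\sum_{e\in W}(\alpha_e+\lambda\beta_e)+\varepsilon_W\Bigr),
  \qquad\text{where }|\varepsilon_W|<2^{-B-1}.
\]
\end{lemma}

\begin{proof}
Let $C$ be the discounted reward that would result if every block carried $Z^-$. It does
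not depend on $W$, because all paths have the same length. A selected block that starts
in step $\tau$ adds $\gamma^\tau Z(\gamma)$.

The numbers $\tau$, $j$, $D$ and $g$ are all at most $q^{O(1)}$. We have
$\gamma^\tau=1-O(\tau\eta\lambda)$ and $1-\gamma^j=j\eta\lambda\,(1-O(j\eta\lambda))$.
Lemma~\ref{lem:poly} with $z=1-\gamma^j$ thus gives
\[
  \gamma^\tau P(\gamma^j)=c(\eta\lambda)^Dj^D(1+\delta),\qquad
  |\delta|\le q^{O(1)}g^D\eta\lambda\le q^{O(1)}2^{-3B}.
\]
For the second kind of block there is a further factor $1-\gamma=\eta\lambda$. Put
$K=c(\eta\lambda)^D\eta U$. Without the factors $1+\delta$, an edge $e$ adds $K$ times
\[
  \frac1{\eta U}\sum_{j\in S_e}j^D+\frac\lambda U\sum_{j\in S'_e}j^D ,
\]
which differs from $\alpha_e+\lambda\beta_e$ by at most $\eta+\lambda\eta^2$. All these terms are
nonnegative, and their sum over $W$ is at most $q^{O(1)}2^B$. Hence
$|\varepsilon_W|\le q^{O(1)}2^{-2B}$. Since $B\ge q$, this is less than $2^{-B-1}$ for large
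$q$.
\end{proof}

Both parts of the theorem now follow.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The interval $(0,1)$ is $1$-simple. By Lemma~\ref{lem:double}, it splits into at most
$n^{6\lceil\log n\rceil}$ intervals that are $n$-simple. From any state, a policy follows a
path and then repeats a cycle. Therefore
\[
  V_u=\max\Bigl\{F_i(u,v)+\frac{\gamma^i}{1-\gamma^\ell}F_\ell(v,v)\ :\
  v\text{ a state},\ 0\le i<n,\ 1\le\ell\le n\Bigr\}.
\]
On an $n$-simple interval this is a maximum of at most $n^3$ rational functions, and two
distinct ones agree in fewer than $3n$ points. Cutting at these points for all $u$ leaves
at most $2n^8$ parts, on each of which every $V_u$ is rational. Some policy is optimal on
a subinterval of such a part, and by rationality it is optimal on the entire part. This
proves the upper bound.

For the lower bound, consider the MDP constructed above at $\gamma_i=1-\eta\lambda_i$. By
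Lemma~\ref{lem:simulate}, every optimal policy at $\gamma_i$ follows from $s$ a path that is
optimal at $\lambda_i$. So the sets of optimal policies at $\gamma_1,\ldots,\gamma_M$ are
pairwise disjoint. Given $n$, we choose $q=n^{\Omega(1)}$ such that the MDP has at most $n$
states, and we add isolated absorbing states. Then $N\ge M-1=n^{\Omega(\log n)}$.
\end{proof}

\section{The Stochastic Case}

With random transitions, an MDP can pass through all of its policies as the discount
factor varies.

\begin{theorem}\label{thm:stoch}
Every MDP with $n$ states and at most $k$ actions per state has at most $(k-1)n^2k^n$
switching points. Conversely, let $n\ge3$ and let $I\subseteq(0,1)$ be a nonempty open
interval.
\begin{enumerate}
\item[(a)] There is an MDP with $n-2$ states that have two actions and two states that
have one, in which each of the $2^{n-2}$ policies is the unique optimal policy for some
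$\gamma\in I$.
\item[(b)] For every $k\ge2$ there is an MDP with $n$ states and at most $k$ actions per
state that has at least $(2k-1)^{\lfloor n/2\rfloor-1}-1$ switching points in $I$.
\end{enumerate}
\end{theorem}

The upper bounds in this section and the next rest on the following description of a
switching point.

\begin{lemma}\label{lem:witness}
For every switching point $\gamma$ there are a policy $\pi$, a state $s$, an action
$a\ne\pi(s)$ and a number $\delta_0>0$ such that $\pi$ is optimal on
$[\gamma-\delta_0,\gamma]$, and $A^\pi_{s,a}$ is zero at $\gamma$ and positive on
$(\gamma,\gamma+\delta_0)$.
\end{lemma}

\begin{proof}
By rationality, some policy $\pi$ is optimal on a left neighborhood of $\gamma$. By
continuity it is optimal at $\gamma$. Since $\gamma$ is a switching point, one of the
advantages of $\pi$ is positive at points arbitrarily close to $\gamma$ on the right. This
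advantage is rational, so it is positive on a right neighborhood, and it vanishes at
$\gamma$. Finally, $a\ne\pi(s)$ because $A^\pi_{s,\pi(s)}=0$.
\end{proof}

For each switching point we fix the first such triple $(\pi,s,a)$ in some order and call
it the \emph{witness}.

For the lower bounds we work in a very short interval around some $\gamma_0\in I$. We
arrange that all relevant values are close to zero there. Then the variation of the
discounting has only a second-order effect, except where we deliberately let it act. In
the limit, the MDP becomes a \emph{circuit}. By this we mean a sequence of functions
$u_1,\ldots,u_m$ of a real variable $\lambda$, called \emph{gates}, where $u_i$ is the maximum
of at most $k$ \emph{terms} of the form
\[
  \alpha+\beta\lambda+\sum_{j<i}w_ju_j(\lambda),\qquad\alpha\in\R,\quad\beta,w_j\ge0.
\]
A \emph{pattern} is a choice of one term per gate such that, for some $\lambda$, every chosen
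term is the unique maximizer of its gate.

\begin{lemma}\label{lem:circuit}
For every circuit with $m$ gates there is an MDP with one state per gate, one action per
term, and two further states with one action each, in which every pattern is the unique
optimal policy for some $\gamma\in I$.
\end{lemma}

\begin{proof}
The states are $s_1,\ldots,s_m$, $o$ and $z$. State $z$ is absorbing with reward $0$, and
$o$ earns $1$ and moves to $z$. So $V_z=0$ and $V_o=1$. Fix $\gamma_0\in I$ and numbers
$c,\eta>0$. A term of gate $i$ becomes an action at $s_i$ with reward
$c^i(\eta\alpha-\gamma_0\beta)$. It leads to $o$ with probability $c^i\beta$, to $s_j$ with
probability $c^{i-j}w_j/\gamma_0$ for $j<i$, and to $z$ otherwise. We take $c$ so small that
these are probability distributions.

Let $\gamma=\gamma_0+\eta\lambda$ and $v_j=V_{s_j}(\gamma)/(\eta c^j)$. The value of taking this
action and continuing optimally, divided by $\eta c^i$, is
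\[
  \alpha+\beta\lambda+\frac{\gamma}{\gamma_0}\sum_{j<i}w_jv_j .
\]
By induction on $i$, this tends to the value of the term as $\eta\to0$, and $v_i$ tends to
$u_i(\lambda)$. Pick one $\lambda$ for each of the finitely many patterns. For small $\eta$,
the corresponding discount factors lie in $I$ and all strict inequalities between terms
persist.
\end{proof}

It remains to build circuits with many patterns. We do this by composing zigzag
functions, as is done for neural networks in~\cite{Tel16}. Call any affine combination of
$\lambda$ and the gates a \emph{signal}. Its coefficients may be negative. The next lemma
shows that this does no harm.

\begin{lemma}\label{lem:fold}
Let $y$ be a signal and $f(x)=\max_{1\le a\le k}(t_ax+b_a)$. One can add a gate such that
$f(y)$ becomes a signal, and such that the maximizing terms of the gate are the indices
$a$ that maximize $t_ay+b_a$.
\end{lemma}

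\begin{proof}
Let $\bar y$ be obtained from $y$ by replacing all coefficients by their absolute values,
and let $K=\max_a|t_a|$. The expressions $K\bar y+t_ay+b_a$ are admissible terms. Their
maximum is $K\bar y+f(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stoch}]
By Cramer's rule, $A^\pi_{s,a}$ is a quotient whose numerator is a polynomial of degree at
most $n$ and whose denominator does not vanish on $(0,1)$. So each of the at most
$k^n\cdot n(k-1)$ triples $(\pi,s,a)$ is the witness of at most $n$ switching points. This is
the upper bound.

For (a), let $T(x)=2|x|-1$. It maps each of $(-1,0)$ and $(0,1)$ bijectively onto $(-1,1)$.
Start from the signal $\lambda$ and apply Lemma~\ref{lem:fold} with $f=T$ a total of $n-2$
times. The maximizer of gate $i$ is determined by the sign of the iterate
$T^{i-1}(\lambda)$, and every sequence of nonzero signs occurs for some $\lambda\in(-1,1)$.
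So all $2^{n-2}$ choices of terms are patterns, and Lemma~\ref{lem:circuit} applies.

For (b), let $Z$ be a continuous function on $[-1,1]$ with $2k-1$ linear pieces, each of
which is mapped onto $[-1,1]$. It has $k-1$ convex and $k-1$ concave corners. Hence
$Z=f_1-f_2$ for convex functions $f_1$ and $f_2$ with $k$ pieces each. By
Lemma~\ref{lem:fold}, two new gates turn a signal $y$ into the signal $Z(y)$. If $y$ lies in
the interior of a piece of $Z$, then both gates have unique maximizers, and these identify
the piece. Repeating this $\lfloor n/2\rfloor-1$ times gives at least
$(2k-1)^{\lfloor n/2\rfloor-1}$ patterns with at most $n-2$ gates. We apply
Lemma~\ref{lem:circuit} and add an absorbing state if $n$ is odd.
\end{proof}

\section{The Smoothed Case}

The rewards in Lemma~\ref{lem:circuit} have to be very precise. We now determine how
many switching points survive random noise.

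\begin{theorem}\label{thm:smooth}
In the smoothed model the following statements hold.
\begin{enumerate}
\item[(a)] Every MDP satisfies $\E N_H\le15n\sqrt{k\phi H}$ for all $H>1$.
\item[(b)] Every deterministic MDP satisfies $\E N=O(kn^3\phi)$.
\item[(c)] For all $n\ge8$, $\phi\ge1$ and $H\ge2000$ there is an instance with at most two
actions per state and
\[
  \E N_H=\Omega\Bigl(n\cdot\min\bigl\{\sqrt{\phi H},\,2^{n/8},\,2^{H/18}\bigr\}\Bigr).
\]
\end{enumerate}
\end{theorem}

For two actions, (a) and (c) match up to a constant factor whenever
$\log(\phi H)\le\min\{n,H\}/9$. With $\phi=1$ and $H=2^n$, part (c) gives
$\E N=2^{\Omega(n)}$ for uniformly random rewards.

The \emph{slope} of a switching point $\gamma$ with witness $(\pi,s,a)$ is the derivative of
$A^\pi_{s,a}$ at $\gamma$. Convexity leaves room for only a few switching points of large
slope. Near one of small slope, two actions are almost tied, and noise makes this
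unlikely. Balancing the two estimates gives a square root, as it does in the analysis
of the shadow vertex method by Bach and Huiberts~\cite{BH25}.

\begin{lemma}\label{lem:steep}
Let all rewards lie in $[0,1]$ and let $\Delta>0$. At most $nH^2/\Delta$ switching points have
horizon at most $H$ and slope greater than $\Delta$.
\end{lemma}

\begin{proof}
Every $V^\pi_s$ is a power series with coefficients in $[0,1]$. So $V_s$ is convex, and on
$(0,1-1/H]$ its one-sided derivatives lie in $[0,H^2]$. Let $\gamma$ have the witness
$(\pi,s,a)$. To the left of $\gamma$ we have $V_s=V^\pi_s$. Everywhere we have
$V_s\ge V^\pi_s+A^\pi_{s,a}$, with equality at $\gamma$. Hence the derivative of $V_s$ jumps at
$\gamma$ by at least the slope of $\gamma$. For each $s$, these jumps sum to at most $H^2$.
\end{proof}

For small slopes we use a fine grid and expose all rewards but one. This is a standard
method in the model, see for example~\cite{BCMRR15}.

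\begin{lemma}\label{lem:flat}
Let $0\le\alpha<\beta<1$ and $\Delta>0$. The expected number of switching points in
$(\alpha,\beta]$ with slope at most $\Delta$ is at most $2nk\phi\Delta(\beta-\alpha)$.
\end{lemma}

\begin{proof}
Fix $\gamma'\in[0,1)$, a state $s$ with at least two actions, and one of its actions $a$. Call
$(\gamma',s,a)$ \emph{$\varepsilon$-close} if some policy $\pi$ with $\pi(s)\ne a$ is optimal at
$\gamma'$ and has $A^\pi_{s,a}(\gamma')\ge-\varepsilon$. The values of such a policy are the optimal
values of the MDP without the action $a$, which do not depend on $r(s,a)$. Its advantage
lies in $[-\varepsilon,0]$. Once the other rewards are fixed, this confines $r(s,a)$ to an
interval of length $\varepsilon$. So the triple is $\varepsilon$-close with probability at most
$\phi\varepsilon$.

Let $\delta=(\beta-\alpha)/L$ and consider the grid points $\alpha+i\delta$ for $0\le i<L$. Let
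$X_L$ be the number of $2\Delta\delta$-close triples whose first entry is a grid point. Then
$\E X_L\le2nk\phi\Delta(\beta-\alpha)$.

Now fix all rewards, and assign to each switching point in question the largest grid
point $\gamma'$ strictly below it. For all large $L$ this assignment is injective, the policy
of the witness $(\pi,s,a)$ is optimal at $\gamma'$, and
$A^\pi_{s,a}(\gamma')\ge-2\Delta\delta$. Hence the number of these switching points is at most
$\liminf_LX_L$. Fatou's lemma completes the proof.
\end{proof}

In a deterministic MDP the slopes cannot be very large, because the rewards along a
play are eventually periodic.

\begin{lemma}\label{lem:periodic}
Let $\rho_0,\rho_1,\ldots\in[0,1]$ be periodic from index $n$ on, with period $\ell\le n$ and
mean $\mu$ over a period. Then $\sum_t\gamma^t\rho_t=\mu h+b(\gamma)$, where $|b|\le2n$ and
$|b'|\le4n^2$ on $(0,1)$.
\end{lemma}

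\begin{proof}
Let $\sigma_j=\sum_{i=0}^j(\rho_{n+i}-\mu)$ for $0\le j<\ell$. Then $|\sigma_j|\le n$ and
$\sigma_{\ell-1}=0$. Summation by parts gives
\[
  b(\gamma)=\sum_{t<n}\gamma^t(\rho_t-\mu)+\gamma^n\frac{X(\gamma)}{Y(\gamma)},\qquad
  X=\sum_{j<\ell}\sigma_j\gamma^j,\quad Y=\sum_{j<\ell}\gamma^j .
\]
We have $|X|\le nY$, $|X'|\le nY'$ and $Y'\le nY$. So $|X/Y|\le n$ and
$|(X/Y)'|\le2n^2$, and both bounds follow.
\end{proof}

\begin{corollary}\label{cor:long}
In a deterministic MDP, the expected number of switching points with horizon greater
than $2n$ is at most $24kn^3\phi$.
\end{corollary}

\begin{proof}
By monotone convergence it suffices to consider $(\alpha,\beta]$ with $\alpha=1-1/(2n)$ and
$\beta<1$. Let $\gamma$ be a switching point in this interval with witness $(\pi,s,a)$. Its
advantage compares two plays from $s$. One takes $a$ and then follows $\pi$, and the other
follows $\pi$ throughout. Lemma~\ref{lem:periodic} applies to both, so
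$A^\pi_{s,a}=\nu h+b$, where $\nu$ is the difference of the two means, $|b|\le4n$ and
$|b'|\le8n^2$.

If $\nu=0$, the slope is at most $8n^2$. By Lemma~\ref{lem:flat}, the expected number of
such switching points is at most $8kn^2\phi$.

Suppose that $\nu\ne0$. Since the advantage vanishes at $\gamma$, we have $|\nu|h\le4n$. So the
slope is at most $|\nu|h^2+8n^2\le8nh$. The two plays end in different cycles of $\pi$. Let
$e$ be an edge of the cycle that $\pi$ reaches from $s$. The play that starts with $a$ never
uses $e$. On the other hand, at every discount factor with horizon $h\ge2n$, the coefficient
of the reward of $e$ in $V^\pi_s$ is at least $\gamma^n/(1-\gamma^n)\ge h/(2n)$.

We use the grid from the proof of Lemma~\ref{lem:flat}. Fix a grid point $\gamma'$ with
horizon $h'$, a state $s$ and an edge $e$. Let $V^+$ be the largest value at $s$ among the
policies in which the reward of $e$ has coefficient at least $h'/(2n)$. Let $V^-$ be the
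largest value of a play from $s$ that avoids $e$. We consider only triples for which both
exist. As a function of the reward of $e$, the difference $V^+-V^-$ grows at a rate of at
least $h'/(2n)$. Therefore
\[
  \Pr\bigl[0\le V^+-V^-\le16nh'\delta\bigr]\le32n^2\phi\delta .
\]
For all large $L$, every switching point with $\nu\ne0$ causes this event at the preceding grid
point. There are $L$ grid points and at most $kn^2$ pairs $(s,e)$, and $L\delta\le1/(2n)$. By
Fatou's lemma, the expected number of these switching points is at most $16kn^3\phi$.
\end{proof}

For the lower bound we iterate $T(x)=2|x|-1$ once more. This time all precise numbers
are transition probabilities, and all thresholds are multiples of one and the same
random quantity. Each step compares a maximum with an average, as in the examples of
Melekopoglou and Condon~\cite{MC94}. It doubles the number of oscillations and divides
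their amplitude by about four. We stop before the amplitude falls to the level of the
noise. Brunsch and R\"oglin~\cite{BR10} trade doubling steps against noise in a similar way
for Pareto sets.

Let
\[
  m=\Bigl\lfloor\min\Bigl\{\frac12\log\frac{\phi H}{2000},\ \frac n8-1,\ \frac H{18}\Bigr\}\Bigr\rfloor,
  \qquad a_0=\frac18,\qquad a_{i+1}=\frac{a_i}{4+a_i}.
\]
Then $m\ge0$, $(1-a_{i+1})a_i=4a_{i+1}$ and $8\cdot4^i\le1/a_i\le9\cdot4^i$. The MDP has states
$o_i,z_i,x_i,y_i$ for $0\le i\le m$. The remaining states, of which there are at least $n/2$,
are called \emph{leaves}. The transitions are as follows.
\begin{itemize}
\item The states $o_0$ and $z_0$ are absorbing. State $o_{i+1}$ moves to $o_i$, and $z_{i+1}$
moves to $z_i$.
\item State $x_0$ moves to $o_0$ with probability $\theta=3/(H-1)$ and stays otherwise. State
$y_0$ moves to $o_0$ or $z_0$ with probability $1/2$ each.
\item State $x_{i+1}$ has two actions. Both lead to $z_i$ with probability $a_{i+1}$. Otherwise
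the first leads to $x_i$ and the second to $y_i$.
\item State $y_{i+1}$ moves to $o_i$ with probability $a_{i+1}$, and to each of $x_i$ and $y_i$
with probability $(1-a_{i+1})/2$.
\item Every leaf has one action leading to $x_m$ and one leading to $y_m$.
\end{itemize}
The reward at $o_0$ is uniform on $[1-1/\phi,1]$, and all other rewards are uniform on
$[0,1/\phi]$. Let $\mathcal E$ be the event that the reward at $o_0$ is at least $0.99$ and those
at $z_0$, $x_0$ and $y_0$ are at most $0.01$. Its probability is at least $10^{-8}$. On
$\mathcal E$ we define the following functions of $\gamma$:
\[
  G=V_{o_0}-V_{z_0}\in[0.98h,h],\qquad d_i=V_{x_i}-V_{y_i},\qquad\zeta=8d_0/G .
\]
Let $\Gamma$ be the interval of discount factors with $1+(H-1)/9\le h\le H$.

\begin{lemma}\label{lem:signal}
On $\mathcal E$, the function $\zeta$ is less than $-1$ at the left end of $\Gamma$ and greater
than $1$ at the right end. Moreover,
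\[
  \bigl|d_i-\gamma^iGa_i\,T^i(\zeta)\bigr|\le4/\phi\qquad\text{for }0\le i\le m .
\]
\end{lemma}

\begin{proof}
We write $r(s)$ for the reward at a state with one action. Solving the equation for
$V_{x_0}$ gives
\[
  V_{x_0}/h=(1-\omega)r(x_0)+\omega r(o_0),\qquad\omega=\frac{\theta(h-1)}{1+\theta(h-1)} .
\]
At the ends of $\Gamma$ we have $\omega=1/4$ and $\omega=3/4$. So $V_{x_0}/h$ is at most $0.26$ at the
left end and at least $0.74$ at the right end. On $\Gamma$ we have $\gamma\ge1-9/H>0.995$, and
hence $V_{y_0}/h\in[0.49,0.51]$. This proves the first claim.

The second claim holds for $i=0$ by the definition of $\zeta$. Let $G_i=V_{o_i}-V_{z_i}$. Then
$|G_i-\gamma^iG|\le i/\phi$. The maximum of two numbers exceeds their average by half their
distance. Thus
\[
  d_{i+1}=\gamma\Bigl(\frac{1-a_{i+1}}2|d_i|-a_{i+1}G_i\Bigr)+\xi,\qquad|\xi|\le1/\phi .
\]
If we replace $d_i$ by $\gamma^iGa_iT^i(\zeta)$, $G_i$ by $\gamma^iG$ and $\xi$ by $0$, the right-hand
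side becomes $\gamma^{i+1}Ga_{i+1}T^{i+1}(\zeta)$. By induction, these replacements change it by
at most $2/\phi+ia_{i+1}/\phi+1/\phi\le4/\phi$.
\end{proof}

\begin{corollary}\label{cor:many}
On $\mathcal E$ we have $N_H\ge2^mn/2$ almost surely.
\end{corollary}

\begin{proof}
Fix a leaf. The values of its two actions differ by $f(\gamma)=\gamma d_m(\gamma)+\xi$, where $\xi$
is the difference of their rewards. By Lemma~\ref{lem:signal}, $f$ is within $5/\phi$ of
$\gamma^{m+1}Ga_mT^m(\zeta)$. On $\Gamma$ we have $\gamma^m\ge1-9m/H\ge1/2$ and $G\ge0.98H/9$, so
\[
  \gamma^{m+1}Ga_m\ge\frac H{200\cdot4^m}\ge\frac{10}\phi .
\]
At the points $-1+j2^{1-m}$ for $0\le j\le2^m$, the iterate $T^m$ alternates between $1$ and
$-1$. Let $\gamma_j$ be the first point of $\Gamma$ at which $\zeta$ takes the $j$th of these values.
The $\gamma_j$ exist and increase with $j$, and $f(\gamma_j)$ alternates in sign.

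We claim that each interval $(\gamma_j,\gamma_{j+1})$ contains a zero of $f$ that is a switching
point. By symmetry let $f(\gamma_j)>0$, and put $\gamma^*=\inf\{\gamma>\gamma_j:f(\gamma)<0\}$. Then
$f(\gamma^*)=0$. Suppose that one policy is optimal on an open interval around $\gamma^*$. There
$f$ is rational and does not take both signs, so $f\le0$. Since $f\ge0$ on $[\gamma_j,\gamma^*]$, it
vanishes just to the left of $\gamma^*$, and hence on the whole interval. This contradicts the
definition of $\gamma^*$.

So every leaf yields $2^m$ switching points. Almost surely the numbers $\xi$ of different
leaves are distinct, and then their functions $f$ have no common zero.
\end{proof}

It remains to combine the estimates.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
For (a), consider the intervals $(1-2^{1-j},1-2^{-j}]$ for $1\le j\le\lceil\log H\rceil$. The
$j$th one has length $2^{-j}$ and horizons at most $2^j$. We apply Lemmas~\ref{lem:steep}
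and~\ref{lem:flat} with $\Delta=2^{3j/2}/\sqrt{k\phi}$. The expected number of switching points
in this interval is then at most
\[
  \frac{n4^j}\Delta+2nk\phi\Delta2^{-j}=3n\sqrt{k\phi}\,2^{j/2}.
\]
The sum over $j$ is at most $3n\sqrt{k\phi}\cdot\sqrt{2H}/(1-2^{-1/2})\le15n\sqrt{k\phi H}$.

Part (b) follows from (a) with $H=2n$ and Corollary~\ref{cor:long}. For (c),
Corollary~\ref{cor:many} and the choice of $m$ give
\[
  \E N_H\ge10^{-8}\cdot\frac n2\cdot2^m
  =\Omega\Bigl(n\cdot\min\bigl\{\sqrt{\phi H},\,2^{n/8},\,2^{H/18}\bigr\}\Bigr).\qedhere
\]
\end{proof}

\end{document}
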